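\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\X}{{\widehat X}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\oPi}{{\overline\Pi}}
\DeclareMathOperator\RV{RV}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A converse to zooming in on the supremum]{When can one zoom in on a L\'evy process at its supremum?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_\ep$ be the difference between the supremum of a L\'evy process on a finite interval and its maximum over a grid of step~$\ep$. \cite{ivanovs} found the limit of the process magnified at its supremum, and the joint limit of the errors in the supremum and its time, assuming small-time attraction to a self-similar process. We prove that this assumption is necessary for either conclusion. It even follows from convergence of the rescaled $\Delta_\ep$ alone, provided that the limit is one of the known laws, or that the scaling exponent is not one of $3/2,5/2,\ldots$. Without any attraction assumption we determine the exact order of $\Delta_\ep$ in probability. For driftless processes with slowly varying L\'evy tail, such as variance gamma, we obtain a limit law under a non-linear normalization.
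\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $M$ be the supremum of a L\'evy process $X$ on $[0,T]$ and let $\tau$ be its time. In simulation and in discrete monitoring these are replaced by
\[M_\ep:=\max\{X_{i\ep}:0\leq i\leq T/\ep\}\]
and by the last grid time $\tau_\ep$ at which $M_\ep$ is attained. The limit law of the error $\Delta_\ep:=M-M_\ep$ was found for Brownian motion by \cite{agp}. The general result is due to \cite{ivanovs}, who assumes that
\begin{equation}\label{eq:doa}
X_\ep/a_\ep\Rightarrow\X_1\qquad\text{as }\ep\downarrow0
\end{equation}
for some $a_\ep>0$ and a L\'evy process $\X\not\equiv0$, which is then self-similar. His Theorem~4 states that $((X_{\tau+t\ep}-M)/a_\ep)_{t\in\mathbb R}$ converges, in the mixing sense, to a process $\xi$ built from $\X$ conditioned to stay negative and positive. His Theorem~5 states that, on $\{0<\tau<T\}$,
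\begin{equation}\label{eq:known}
\big(\Delta_\ep/a_\ep,\ (\tau_\ep-\tau)/\ep\big)\Rightarrow\Big(-\max_{i\in\mathbb Z}\xi_{U+i},\ U+\operatorname*{argmax}_{i\in\mathbb Z}\xi_{U+i}\Big),
\end{equation}
where $U$ is an independent uniform variable; see \cite[App.~B]{bi} for a correction to the proof. We denote the first limit in \eqref{eq:known} by $V(\X)$. It takes values in $(0,\infty)$.

This leaves open whether \eqref{eq:doa} is needed, and what happens when it fails. We show in Theorem~\ref{thm:converse} that each of the two conclusions is \emph{equivalent} to~\eqref{eq:doa}. Very little of them is required: one-dimensional marginals of the magnified process suffice, and so does $\Delta_\ep/a_\ep$ together with the sign of $\tau_\ep-\tau$.

The harder question is whether $\Delta_\ep$ alone forces~\eqref{eq:doa}. Theorem~\ref{thm:alone} shows that $\Delta_\ep/a_\ep\Rightarrow V(\X)$ holds only if $X$ is attracted to $\X$ or to $-\X$. It also shows that any non-degenerate limit forces $a_\ep$ to vary regularly with some index $1/\alpha$, and that no limit laws other than $V(\X)$ occur if $2/\alpha\notin\{3,5,7,\ldots\}$. This covers all processes of unbounded variation. For the remaining indices we have not excluded further limit laws.

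Two results go beyond~\eqref{eq:doa}. Theorem~\ref{thm:order} gives the exact order of $\Delta_\ep$ for every L\'evy process that is neither monotone nor compound Poisson. Theorem~\ref{thm:slow} gives its limit law in the boundary case $\alpha=0$.

The closest later work is that of \cite{bi}. They obtain moment asymptotics under \eqref{eq:doa} and upper bounds on the moments without it, and they single out driftless variance gamma processes as a notable case where \eqref{eq:doa} fails. For random walks, \cite{dg} characterize stable domains of attraction through the joint law of the ladder epoch and height. Theorem~\ref{thm:converse} is in a similar spirit. Our main tool is the product of the two ladder renewal functions. \cite{grzywny} bounded this product in terms of the characteristics used by \cite{pruitt}, and Lemma~\ref{lem:kappa} contains a version of his estimates.

The paper is organized as follows. In \S\ref{sec:prelim} we collect facts from fluctuation theory. Arbitrary processes are treated in \S\ref{sec:general}, the converse theorems are proved in \S\ref{sec:converse} and \S\ref{sec:alone}, and \S\ref{sec:comments} discusses what is left open. Two lemmas are proved in the appendices.

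\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Write $\e\ee^{\ii\theta X_t}=\ee^{-t\Psi(\theta)}$ and $\overline X_t=\sup_{s\leq t}X_s$. Let $\sigma^2$ and $\Pi$ be the Gaussian coefficient and the L\'evy measure, and put $\oPi(x)=\Pi(\{|y|>x\})$ and
\[h(x):=\sup_{|\theta|\leq1/x}|\Psi(\theta)|,\qquad x>0.\]
Throughout, $X$ is neither monotone nor compound Poisson; a compound Poisson process with non-zero drift is allowed. Then $h(0+)=\infty$ and the time of the supremum is unique. Moreover, $\tau$ has a positive density on $(0,T)$ by \cite[Thm.~6]{chaumont}. We put $\p_T:=\p(\cdot\mid0<\tau<T)$.

The class of functions regularly varying at $0$ with index $\alpha$ is $\RV_\alpha$, see \citep{bgt}. The letters $c,C$ denote positive constants, and $\asymp$ is a two-sided bound. In Lemmas~\ref{lem:kappa} and~\ref{lem:times} and in Proposition~\ref{prop:error} the constants are absolute.

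\subsection{Wiener--Hopf factors}
This subsection applies to monotone processes as well. For $q,\lambda\geq0$, not both zero, put
\begin{equation}\label{eq:fristedt}
\kappa_\pm(q,\lambda)=\exp\int_0^\infty\e\big(\ee^{-t}-\ee^{-qt-\lambda|X_t|};\ \pm X_t>0\big)\frac{\D t}t,\qquad\kappa:=\kappa_+\kappa_-.
\end{equation}
Let $R^q_\pm$ be the measure on $[0,\infty)$ with Laplace transform $1/\kappa_\pm(q,\cdot)$, identified with its distribution function. We use the following facts from \cite[Ch.~VI and Prop.~III.1]{bertoin}. The function $R_\pm^q$ is the renewal function of a possibly killed subordinator. It is subadditive, it is continuous on $(0,\infty)$, and $R^q_\pm(x)\asymp1/\kappa_\pm(q,1/x)$. Furthermore,
\begin{gather}
\kappa(q,0)=q,\qquad\kappa_+(q,-\ii\theta)\kappa_-(q,\ii\theta)=q+\Psi(\theta),\label{eq:wh}\\
\int_0^\infty\ee^{-qt}\,\p(\overline X_t\in\D a,\ \overline X_t-X_t\in\D b)\,\D t=R_+^q(\D a)R^q_-(\D b).\label{eq:wh2}
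\end{gather}

Let $\Theta$ be a standard Cauchy variable, so that $\e\ee^{-\lambda|X_t|}=\e\ee^{-t\Psi(\lambda\Theta)}$. Frullani's integral turns \eqref{eq:fristedt} into a formula in the style of \cite{bd}:
\begin{equation}\label{eq:cauchy}
\log\kappa(q,\lambda)=\e\log|q+\Psi(\lambda\Theta)|.
\end{equation}

\begin{lemma}\label{lem:kappa}
Put $h_q=q+h$. For $q\geq0$ and $r,u,x>0$ we have
\begin{gather}
|\Psi(\theta/x)|\leq(1+|\theta|)^2h(x),\qquad\p\big(|q+\Psi(\Theta/x)|\leq uh_q(x)\big)\leq C\sqrt u,\label{eq:smallball}\\
\kappa(q,1/x)\asymp h_q(x),\qquad\log\frac{\kappa(q+r,1/x)}{\kappa(q,1/x)}\leq C\sqrt{r/h_q(x)}.\label{eq:kappa}
\end{gather}
\end{lemma}
\begin{proof}
By scaling take $x=1$. The function $d=|\Psi|^{1/2}$ is even, continuous and subadditive, which gives the first bound. Put $\eta=\sqrt{uh(1)}$. For each integer $0\leq j\leq1/(3\sqrt u)$ choose $\theta_j\in[0,1]$ with $d(\theta_j)=3j\eta$. The sets $\theta_j+\{d\leq\eta\}$ are disjoint, and a shift by at most $1$ changes the Cauchy density by a factor of at most~$3$. Hence $\p(d(\Theta)\leq\eta)\leq9\sqrt u$. Since $|q+\Psi|\geq\max(q,|\Psi|)$, this proves~\eqref{eq:smallball}.

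The first part of \eqref{eq:kappa} now follows from \eqref{eq:cauchy}. The logarithm in the second part is at most
\[\e\log\Big(1+\frac r{|q+\Psi(\Theta)|}\Big)\leq C\sqrt{r/h_q(1)}\int_0^\infty(\ee^y-1)^{-1/2}\D y.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:cont}
Let $X^n\Rightarrow Y$, where none of these L\'evy processes is compound Poisson or zero, and let $q_n\to q\geq0$. Then $\kappa_\pm(q_n,\cdot)$ and $R^{q_n}_\pm$ for $X^n$ converge pointwise on $(0,\infty)$ to $\kappa_\pm(q,\cdot)$ and $R^q_\pm$ for~$Y$.
\end{lemma}
\begin{proof}
The integrand in \eqref{eq:fristedt} converges for almost all $t$, because $\p(Y_t=0)=0$ for almost all~$t$. The numbers $h(1/\lambda)$ for $X^n$ have a positive finite limit. For $t\leq1$ the integrand is therefore bounded by $C+t^{-1}\e\min(2,Ct(1+|\Theta|)^2)\leq Ct^{-1/2}$. The integral of its modulus over $t>t_0\geq1$ is at most $\ee^{-t_0}+2\log(\kappa(q_n+1/t_0,\lambda)/\kappa(q_n,\lambda))$, which is uniformly small for large $t_0$ by~\eqref{eq:kappa}. The continuity theorem for Laplace transforms gives the claim about $R_\pm^{q_n}$.
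\end{proof}

\subsection{Exponential horizon and shifted grid}
Put $Z^+_t:=M-X_{\tau+t}$ and $Z^-_t:=M-X_{(\tau-t)-}$, with the value $\infty$ once the time interval is exhausted. Under $\p_*$ we replace $[0,T]$ by $[0,\zeta)$, where $\zeta$ is an independent exponential time of rate~$1$. We also replace the grid by $\ep(U+\mathbb Z)$ with an independent uniform $U$, and set $\Delta_\ep=\infty$ if this grid misses $[0,\zeta)$.

Write $R_\pm:=R^1_\pm$. Under $\p_*$ these are the laws of $M$ and $M-X_{\zeta-}$, and
\[\e_*\ee^{-r\tau-\lambda M}=1/\kappa_+(1+r,\lambda).\]
The processes $Z^+$ and $Z^-$ are independent and strong Markov. From a state $y>0$ the process $Z^+$ evolves as $y-X$ under $\p_*(\cdot\mid M\leq y)$, and $Z^-$ has the law of $Z^+$ for $-X$. See \citep{millar78,gp,bertoin93}. The central object of the paper is
\begin{equation}\label{eq:W}
W(x):=R_+(x)R_-(x)\asymp1/(1+h(x)).
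\end{equation}
It is continuous, $W(0)=0$, and $W(2x)\leq4W(x)$.

\begin{lemma}\label{lem:reduction}
As $\ep\downarrow0$, the total variation distance between the laws of $(\Delta_\ep,\tau_\ep-\tau)$ under $\p_T$ and $\p_*$ tends to~$0$. If $a_\ep\to0$, $t>0$ and $Z^\pm_{t\ep}/a_\ep$ converges in law on $[0,\infty]$ under $\p_T$, then it has the same limit under~$\p_*$.
\end{lemma}
The proof is given in Appendix~\ref{app:reduction}.

\section{The error for an arbitrary L\'evy process}\label{sec:general}
\subsection{Time spent near the supremum}
Choose a time $t<\zeta$ according to the measure $\p_*(t<\zeta)\D t=\ee^{-t}\D t$. The reversed past $(X_t-X_{(t-s)-})_s$ and the future $(X_{t+s}-X_t)_s$ are then independent copies of $X$ killed at rate~$1$. We call this \emph{splitting}. The variables $B=\overline X_t-X_t$ and $B'=\sup_{t\leq s<\zeta}X_s-X_t$ are independent with laws $R_-$ and $R_+$. Also $M-X_t=\max(B,B')$, and $t>\tau$ exactly when $B>B'$, up to a null set. Therefore
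\begin{equation}\label{eq:Wpm}
W_\pm(x):=\int_0^\infty\p_*(Z^\pm_t\leq x)\,\D t=\int_{[0,x]}R_\pm\,\D R_\mp,\qquad W_++W_-=W.
\end{equation}
Let $\ell^\pm_x:=\sup\{t\geq0:Z^\pm_t\leq x\}$, with $\sup\emptyset=0$, and let $\ell_x:=\ell_x^++\ell_x^-$.

\begin{lemma}\label{lem:times}
If $e_\lambda$ is an independent exponential variable of rate $\lambda$, then
\begin{equation}\label{eq:ell}
\e_*\exp(-r\ell^\mp_{e_\lambda})=\kappa_\pm(1,\lambda)/\kappa_\pm(1+r,\lambda).
\end{equation}
For all $t,x>0$ the following hold, for $X$ and for $-X$:
\begin{itemize}
\item[(a)] each of $\p_*(\ell_x^\pm>t)$, $\p_*(\tau>t\mid M\leq x)$ and $\p_*(X_s\geq0\text{ for some }s\in[t,\zeta)\mid M\leq x)$ is at most $C\sqrt{W(x)/t}$;
\item[(b)] $\int_t^\infty\p_*(Z^\pm_s\leq x)\D s\leq CW(x)\sqrt{W(x)/t}$;
\item[(c)] $\p_*(Z^+_s>x)\,\p_*(Z^-_{s'}>x)\leq Ct/W(x)$ for $s,s'\in(0,t]$.
\end{itemize}
\end{lemma}
\begin{proof}
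Mark the positive levels by an independent Poisson process of rate $\lambda$. The highest mark below $M$ is at $M-e_\lambda$, and $\tau-\ell^-_{e_\lambda}$ is the first passage time over it, or $0$ if there is no such mark. Apply the strong Markov property at the successive passage times over marks. After the last one, the increments are those of $X$ conditioned on $M<e_\lambda$. So $\ell^-_{e_\lambda}$ has the law of $\tau$ given $M<e_\lambda$. This proves \eqref{eq:ell} for $\ell^-$, and $\ell^+$ follows by passing to $-X$.

Take $\lambda=1/x$ from now on. By \eqref{eq:ell}, \eqref{eq:kappa} and \eqref{eq:W},
\[\p_*(\ell^\pm_{e_\lambda}>t)\leq2\big(1-\e_*\ee^{-\ell^\pm_{e_\lambda}/t}\big)\leq C\sqrt{W(x)/t}.\]
Since $\p(e_\lambda>x)=1/\ee$ and $\p_*(M<e_\lambda)\leq CR_+(x)$, the first two bounds in (a) follow. On $\{M\leq x\}$, the inequality $X_s\geq0$ implies $s\leq\tau+\ell^+_x$. As $\ell_x^+$ is independent of $M$, the third bound follows too.

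By splitting, the integral for $Z^+$ in (b) is at most $R_+(x)\p_*(M-X_{\zeta-}\leq x,\ \zeta-\tau>t)$. Now use the second bound of (a) for $-X$.

From a state $y>x$ the process $Z^+$ stays above $x/2$ with probability $R_+(y-x/2)/R_+(y)$, which is at least $1/2$ by subadditivity. Hence
\[\p_*(Z^+_s>x)\leq2\p_*(\ell^+_{x/2}\leq t)\leq C\e_*\ee^{-\ell^+_{e_\lambda}/t}\leq C\kappa_-(1,1/x)/\kappa_-(1/t,0).\]
Multiply this by its analogue for $Z^-$ and use $\kappa(1/t,0)=1/t$ to get~(c).
\end{proof}

\subsection{The order of the error}
Define
\begin{align*}
p_+(\ep,x)&:=\p_*(X_{i\ep}\geq0\text{ for some }1\leq i<\zeta/\ep\mid M\leq x),\\
p_-(\ep,x)&:=\p_*(X_{i\ep}<0\text{ for some }1\leq i<\zeta/\ep\mid\textstyle\inf_{s<\zeta}X_s\geq-x).
\end{align*}

\begin{proposition}\label{prop:error}
For all $\ep,x>0$,
\begin{gather}
\p_*(\Delta_\ep\leq x)=\frac{W(x)}\ep\,(1-p_+)(1-p_-),\qquad p_\pm\leq C\sqrt{W(x)/\ep},\label{eq:product}\\
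\p_*\big(\Delta_\ep\in\D x,\ \pm(\tau_\ep-\tau)>0\big)\leq W_\pm(\D x)/\ep,\label{eq:domination}\\
\p_*(\Delta_\ep>x)\leq C\ep/W(x).\label{eq:tail}
\end{gather}
\end{proposition}
\begin{proof}
The grid has intensity $1/\ep$. So $\ep\p_*(\Delta_\ep\leq x)$ is the integral over $t$ of the probability that $t<\zeta$, that $M-X_t\leq x$, and that $t$ is the last maximizer of $X$ over $t+\ep\mathbb Z$. This event is the intersection of a condition on the past and a condition on the future. Splitting gives the identity in \eqref{eq:product}, and the bound on $p_\pm$ is Lemma~\ref{lem:times}(a).

Dropping the requirement that $t$ is a maximizer gives \eqref{eq:domination}. Finally, the grid points adjacent to $\tau$ are at distances $U'\ep$ and $(1-U')\ep$, where $U'$ is uniform and independent of the path. So \eqref{eq:tail} follows from Lemma~\ref{lem:times}(c).
\end{proof}

\begin{theorem}\label{thm:order}
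There is an absolute constant $C$ such that for every $X$, every $T>0$ and every $K>1$,
\[\limsup_{\ep\downarrow0}\ \p_T\big(\ep h(\Delta_\ep)\notin[1/K,K]\big)\leq C/K.\]
\end{theorem}
\begin{proof}
For small $\ep$ choose $x,x'$ with $\ep h(x)=K$ and $\ep h(x')=1/K$. The event in question implies $\Delta_\ep\leq x$ or $\Delta_\ep>x'$. By \eqref{eq:W}, \eqref{eq:product} and \eqref{eq:tail} its $\p_*$-probability is at most $C(1/K+\ep)$. Apply Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Slowly varying tails}
In the next result the largest jump dominates the process, as in \citep{darling}. No balance between positive and negative jumps is assumed.

\begin{theorem}\label{thm:slow}
Let $X$ have bounded variation and zero linear drift, and let $\oPi\in\RV_0$. Then for all $s>0$,
\[\p_T\big(\ep\,\oPi(\Delta_\ep)>s\big)\to(1-\ee^{-s})/s\qquad\text{as }\ep\downarrow0.\]
\end{theorem}
\begin{proof}
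Let $x\downarrow0$ and $t=s/\oPi(x)$; note that $\oPi(0+)=\infty$. By Karamata's theorem, the jumps of modulus at most $x$ contribute $o(x)$ to $X_t$ in probability. The number of larger jumps is Poisson with mean~$s$. By slow variation each of them is much larger than $x$, and the largest is much larger than the others. Hence $\e\ee^{-|X_t|/x}\to\ee^{-s}$. For the symmetrization of $X$ the limit is $\ee^{-2s}$.

These two limits say that $\exp(-s\Psi(\Theta/x)/\oPi(x))\to\ee^{-s}$ in $L^2$. Integrating against $\ee^{-s}\D s$, we find that $\Psi(\Theta/x)/\oPi(x)\to1$ in probability. Then \eqref{eq:smallball} shows that $h\asymp\oPi$ near $0$, and it gives uniform integrability in~\eqref{eq:cauchy}. Thus
\[\kappa(1+r\oPi(x),1/x)\sim(1+r)\oPi(x),\qquad r\geq0.\]
In particular, the monotone factors $\kappa_\pm(1,\cdot)$ vary slowly, and so $W\sim1/\oPi$.

By \eqref{eq:ell}, $(\ell^+_{e_\lambda}+\ell^-_{e'_\lambda})/W(x)$ converges to a standard exponential variable $e_1$. Here $e_\lambda,e'_\lambda$ are independent, and $\lambda=K/x$ with any fixed $K>0$. Taking $K$ small and large, we get $\ell_x/W(x)\Rightarrow e_1$ by monotonicity.

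Let $A_x\leq\ell_x$ be the time spent by $X$ above $M-x$. By \eqref{eq:Wpm} and Lemma~\ref{lem:times}(b), $\e_*\min(A_x/W(x),2K)\geq1-CK^{-1/2}$. On the other hand, $\e_*\min(\ell_x/W(x),2K)\to1-\ee^{-2K}$. Hence $(\ell_x-A_x)/W(x)\to0$ in probability.

Given the path, the probability of $\Delta_\ep\leq x$ differs from $\min(1,\ell_x/\ep)$ by at most $(\ell_x-A_x)/\ep$. So if $\ep\oPi(x)\to s$, then $\p_*(\Delta_\ep\leq x)\to\e\min(1,e_1/s)=(1-\ee^{-s})/s$. Such $x=x(\ep)$ exists for every $s$, by slow variation. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

For example, a driftless variance gamma process with L\'evy density asymptotic to $b/|x|$ at $0$ satisfies $-2b\ep\log\Delta_\ep\Rightarrow e_1/U$, with $e_1$ and $U$ independent.

\section{The converse to the zooming-in theorem}\label{sec:converse}
Consider the following condition:
\begin{equation}\label{eq:V}
\Delta_\ep/a_\ep\Rightarrow V\ \text{ on }[0,\infty]\text{ under }\p_T,\qquad\p(0<V<\infty)>0.
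\end{equation}
We write $F(x)=\p(V\leq x)$.

\begin{theorem}\label{thm:converse}
For any function $a_\ep>0$ the following are equivalent, with limits taken under $\p_T$ in {\rm(ii)--(iv)}:
\begin{itemize}
\item[(i)] \eqref{eq:doa} holds for some $\X\not\equiv0$;
\item[(ii)] for almost all $t>0$ and both signs, $Z^\pm_{t\ep}/a_\ep$ converges in law to some $z_t^\pm\in(0,\infty]$, and $\int_0^\infty(\p(z^+_t<\infty)+\p(z^-_t<\infty))\D t>0$;
\item[(iii)] \eqref{eq:V} holds jointly with convergence of $(\tau_\ep-\tau)/\ep$;
\item[(iv)] \eqref{eq:V} holds jointly with convergence of the sign of $\tau_\ep-\tau$.
\end{itemize}
\end{theorem}

The proof rests on two propositions.

\begin{proposition}\label{prop:rv}
Assume \eqref{eq:V}. Then there are $\alpha\in(0,2]$ and $c>0$ such that
\begin{equation}\label{eq:rv}
W\in\RV_\alpha,\qquad W(a_\ep)\sim c\ep.
\end{equation}
Moreover, $a_\ep\in\RV_{1/\alpha}$, $F$ is continuous, and $F(x)\sim cx^\alpha$ as $x\downarrow0$. Under {\rm(iv)} the ratio $W_+/W$ has a limit at~$0$.
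\end{proposition}
\begin{proof}
By Lemma~\ref{lem:reduction} we may work under $\p_*$. The function $\e_*\ee^{-\Delta_\ep/a}$ is continuous in $(\ep,a)$, and it increases strictly in $a$ from $0$ to $\p_*(\Delta_\ep<\infty)$. For small $\ep$ it therefore equals $\e\ee^{-V}\in(0,1)$ at a unique $a$, which is continuous in $\ep$. This solution is asymptotic to $a_\ep$, since $\e\ee^{-V/u}$ increases strictly in~$u$. So we may assume that $a_\ep$ is continuous. As $\Delta_\ep\to0$, also $a_\ep\to0$, and $a_\ep$ runs through all small positive values.

Choose $0<x_0<x_1<\infty$ with $\p(x_0<V<x_1)>0$. For small $\ep$, \eqref{eq:tail} and \eqref{eq:domination} give
\[W(a_\ep x_0)\leq C\ep,\qquad W(a_\ep x_1)-W(a_\ep x_0)\geq c\ep.\]
Hence $W(a_\ep)\asymp\ep$, and $W(yx_1/x_0)\geq(1+c')W(y)$ for some $c'>0$ and all small $y$. Iterating, we see that $\limsup_\ep W(a_\ep x)/\ep\to0$ as $x\downarrow0$. Then \eqref{eq:product} yields, at continuity points of $F$,
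\begin{equation}\label{eq:approx}
\limsup_{\ep\downarrow0}\Big|\frac{\ep F(x)}{W(a_\ep x)}-1\Big|\leq\omega(x),\qquad\text{where }\omega(0+)=0.
\end{equation}

Fix $u>0$ and apply \eqref{eq:approx} at $x$ and $ux$. The upper and lower limits of $W(uy)/W(y)$ as $y\downarrow0$ both lie within a factor $1+o(1)$ of $F(ux)/F(x)$, where $o(1)$ refers to $x\downarrow0$. Thus they coincide, and $W\in\RV_\alpha$. The growth bounds on $W$ give $0<\alpha\leq2$.

Now \eqref{eq:approx} shows in the same way that $W(a_\ep)/\ep$ converges to $c=\lim_{x\downarrow0}F(x)/x^\alpha\in(0,\infty)$. Hence $a_\ep\in\RV_{1/\alpha}$, and $F$ is continuous by~\eqref{eq:domination}. Finally, \eqref{eq:product} and \eqref{eq:domination} give
\[0\leq W_+(y)-\ep\p_*(\Delta_\ep\leq y,\ \tau_\ep>\tau)\leq W(y)(p_++p_-).\]
Take $y=a_\ep x$. Under (iv) the same argument shows that $W_+/W$ converges.
\end{proof}

Given \eqref{eq:rv}, we rescale $a_\ep$ so that $c=1$ and replace it by an equivalent continuous function. Put
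\[\beta:=1/\alpha,\qquad X^{(\ep)}_t:=X_{\ep t}/a_\ep,\qquad S_uY:=(u^{-\beta}Y_{ut})_{t\geq0}.\]
Let $\K$ be the set of weak limits of $X^{(\ep)}$ along sequences $\ep\downarrow0$. For $Y\in\K$ we write $R^Y_\pm$ for its functions $R^0_\pm$.

\begin{proposition}\label{prop:K}
Assume \eqref{eq:rv} with $\alpha>0$. Then $X^{(\ep)}$ is tight as $\ep\downarrow0$. The set $\K$ is compact, connected and invariant under every $S_u$. Each $Y\in\K$ satisfies, for $x>0$,
\begin{equation}\label{eq:power}
R^Y_\pm(x)/R^Y_\pm(1)=\lim R_\pm(a_\ep x)/R_\pm(a_\ep),\qquad R^Y_+(x)R^Y_-(x)=x^\alpha,
\end{equation}
where the limit is taken along a sequence defining $Y$. If $R^Y_+$ is a multiple of $x^{\alpha\rho}$, then $Y$ is self-similar with exponent
\begin{equation}\label{eq:stable}
\Psi_Y(\theta)=\frac{(-\ii\theta)^{\alpha\rho}(\ii\theta)^{\alpha(1-\rho)}}{\Gamma(1+\alpha\rho)\Gamma(1+\alpha(1-\rho))}.
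\end{equation}
\end{proposition}
\begin{proof}
The function $h$ for $X^{(\ep)}$ is $\ep h(a_\ep x)$. By \eqref{eq:W} its upper and lower limits are comparable to $x^{-\alpha}$. This gives tightness, and it shows that no limit is compound Poisson or zero. Compactness, connectedness and invariance follow because $a_\ep$ is continuous and belongs to $\RV_\beta$.

Killing $X$ at rate $1$ means killing $X^{(\ep)}$ at rate $\ep$. The functions $R^\ep_\pm$ for $X^{(\ep)}$ are thus multiples of $R_\pm(a_\ep x)$, with product $W(a_\ep x)/\ep$. Lemma~\ref{lem:cont} gives \eqref{eq:power}, and \eqref{eq:stable} follows from \eqref{eq:wh} with $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The results quoted in \S\ref{sec:intro} show that (i) implies (ii) and (iii). By Lemma~\ref{lem:reduction}, $(\tau_\ep-\tau)/\ep$ is asymptotically uniform modulo $1$. Its limit has no atom at $0$, and so (iii) implies~(iv). By Proposition~\ref{prop:rv}, (iv) implies
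\begin{equation}\label{eq:key}
\eqref{eq:rv}\text{ with }\alpha>0,\quad\text{and}\quad W_+(y)/W(y)\to1-\rho\ \text{ for some }\rho\in[0,1].
\end{equation}

Next assume (ii). At least one of $Z^\pm$ starts at $0$, so $a_\ep\to0$ and Lemma~\ref{lem:reduction} applies. Since $z_t^\pm>0$, Lemma~\ref{lem:times}(c) gives $W(a_\ep x)=O(\ep)$ for some $x$, and hence for all $x$. By \eqref{eq:Wpm} and Lemma~\ref{lem:times}(b),
\[W_\pm(a_\ep x)/\ep\to w_\pm(x):=\int_0^\infty\p(z^\pm_t\leq x)\,\D t<\infty\]
at continuity points. The sum $w=w_++w_-$ is positive somewhere, hence on all of $(0,\infty)$, and $w(0+)=0$. By \cite[Thm.~1.10.3]{bgt} we get $W\in\RV_\alpha$ and $w(x)=cx^\alpha$ with $\alpha>0$. Then $a_\ep\in\RV_{1/\alpha}$, and \eqref{eq:key} follows by monotonicity of~$W_+$.

Finally assume \eqref{eq:key}. Since $\D\log R_-=\D W_+/W$, for every $x>0$ we have
\[\log\frac{R_-(xy)}{R_-(y)}=\int_1^x\frac{\D_uW_+(uy)}{W(uy)}\to\alpha(1-\rho)\log x\qquad\text{as }y\downarrow0.\]
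By Proposition~\ref{prop:K}, the only element of $\K$ is the process \eqref{eq:stable}. This is~(i).
\end{proof}

\section{The error of the supremum alone}\label{sec:alone}
\begin{theorem}\label{thm:alone}
Assume \eqref{eq:V}, so that $a_\ep\in\RV_{1/\alpha}$ for some $\alpha\in(0,2]$. Then \eqref{eq:doa} holds in each of the following cases:
\begin{itemize}
\item[(a)] $2/\alpha\notin\{3,5,7,\ldots\}$;
\item[(b)] $V$ has the law of $V(X')$ for some self-similar L\'evy process $X'\not\equiv0$.
\end{itemize}
In case {\rm(b)} the attractor is $X'$ or $-X'$.
\end{theorem}

If $\alpha<1$, then \eqref{eq:W} and \eqref{eq:rv} force $X$ to have bounded variation. So (a) always applies to processes of unbounded variation.

By Proposition~\ref{prop:K}, the leading term of $F$ at $0$ identifies $R^Y_+R^Y_-$. To separate the two factors we go two terms further in the expansion of~$F$. One case of (b) needs the behaviour of $F$ at infinity instead.

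\begin{lemma}\label{lem:tail}
Assume \eqref{eq:V} with $\alpha<1$. For $Y\in\K$ let $N_\pm$ be the non-increasing functions with $\int_0^\infty\ee^{-\lambda x}N_\pm(x)\D x=\kappa_\pm(0,\lambda)/\lambda$, where $\kappa_\pm$ refers to $Y$. Then for almost all $x>0$,
\[N_+(x)N_-(x)=2\lim_{t\downarrow0}t^{-1}\big(1-F(xt^{-\beta})\big).\]
\end{lemma}
The proof is given in Appendix~\ref{app:tail}.

\begin{proof}[Proof of Theorem~\ref{thm:alone}]
Normalize $a_\ep$ as in \S\ref{sec:converse}. In case (b), $V$ is also the limit for a process that satisfies our standing assumptions and has limit set $\{X'\}$: take $X'$ itself, adding compound Poisson jumps of the opposite sign if it is monotone. The index and the normalization are the same, because $F(x)\sim x^\alpha$.

Let $\K'=\K\cup\{X'\}$ in case (b), and $\K'=\K$ otherwise. This set is compact and invariant under $S_u$. We shall prove that $\K'\subset\{Y,-Y\}$ for a self-similar $Y$. Since $\K$ is connected, this is enough.

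From now on $R_\pm$, $R_\pm^q$ and $\kappa_\pm$ refer to a process $Y\in\K'$, with $R_\pm=R_\pm^0$. By Lemma~\ref{lem:cont}, $R_\pm(1)$ is continuous and positive on $\K'$. All estimates below are uniform over~$\K'$.

\subsection*{Step 1: an identity for the limits}
Define
\[p^Y_+(t,x):=\frac1{R_+(x)}\sum_{k\geq1}\e\big(R_+(x-Y_{kt});\ \overline Y_{kt}\leq x,\ Y_{it}<0\text{ for }1\leq i<k,\ Y_{kt}\geq0\big)\]
and $p^Y_-:=p_+^{-Y}$. Suppose that $\p(Y_{kt}=0)=0$ for all $k$, which is true for almost all $t$. Then for all but countably many $x$,
\begin{equation}\label{eq:limitid}
tF(xt^{-\beta})=x^\alpha\big(1-p_+^Y(t,x)\big)\big(1-p^Y_-(t,x)\big).
\end{equation}
To see this, use \eqref{eq:product} with step $t\ep$ and level $a_\ep x$, and decompose $p_\pm$ according to the first index $k$ at which the defining event occurs. Each term converges by \eqref{eq:power} and the Skorokhod convergence $X^{(\ep)}\Rightarrow Y$. The terms with $k>n$ add up to $O(n^{-1/2})$ by Lemma~\ref{lem:times}(a).

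\subsection*{Step 2: Brownian motion and drifts}
Let $\alpha=2$. Subadditivity and $R_+R_-=x^2$ force $R_\pm(nx)=nR_\pm(x)$ for all integers $n\geq1$. So $R_\pm$ are linear and $Y$ is given by \eqref{eq:stable} with $\rho=1/2$.

Suppose that $\K'$ contains a linear drift. Then $\alpha=1$, and \eqref{eq:limitid} for this drift gives $F(x)=x$ on $(0,1)$. Hence every $Y\in\K'$ has $p^Y_\pm(t,x)=0$ for almost all $t>x$. The terms with $k=1$ and time reversal show that
\[\mu_t(x):=\p(\overline Y_t<x,\ \overline Y_t-Y_t<x)\]
vanishes for almost all $t>x$. But $\int_0^\infty\mu_t(x)\D t=x$ by \eqref{eq:wh2}, so $\mu_t(x)=1$ for almost all $t<x$. A bounded infinitely divisible variable is constant, and thus $Y_t=\pm t$.

Assume from now on that $\alpha<2$ and that $\K'$ contains no drift. For the characteristics of $Y$ put $k(x)=\sigma^2/x^2+\int\min(1,y^2/x^2)\Pi(\D y)$. The number $k(1)$ is continuous and positive on $\K'$, so $k(x)\asymp x^{-\alpha}$ by invariance. With $x=1/|\theta|$ and a large fixed $L$ we obtain
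\[\operatorname{Re}\Psi_Y(\theta)\geq c\theta^2\Big(\sigma^2+\int_{|y|\leq x}y^2\Pi(\D y)\Big)\geq cL^{-2}\big(k(x/L)-k(x)\big)\geq c'|\theta|^\alpha.\]
Hence $Y_t$ has a smooth density $f_t$, and $|f_t^{(j)}|\leq C_jt^{-(j+1)\beta}$.

\subsection*{Step 3: removing the grid}
By \eqref{eq:wh2}, $\p(\overline Y_t\leq y)\leq C\kappa_+(1/t,0)R_+(y)$. In the standard way, cut $[0,t]$ into three equal parts. Use this bound on the first part, the density bound on the second, and the time-reversed bound on the third. This gives
\begin{equation}\label{eq:kernel}
\p(\overline Y_t\leq y,\ y-Y_t\in\D z)\leq Ct^{-1-\beta}R_+(y)R_-(z)\,\D z.
\end{equation}
Put $b_+(t,x):=\e(R_+(x-Y_t);\overline Y_t\leq x,Y_t\geq0)/R_+(x)$, and let $b_-$ be the same function for $-Y$. For $x\leq1\leq t$, \eqref{eq:kernel} gives $b_\pm\leq Ct^{-1-\beta}$. Together with the Markov property it also gives
\[0\leq\sum_kb_\pm(kt,x)-p_\pm^Y(t,x)\leq C\sum_{i<k}(it)^{-1-\beta}((k-i)t)^{-1-\beta}\leq Ct^{-2-2\beta}.\]

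Let $g_Y(t):=\int_0^1x^\alpha(b_++b_-)(t,x)\D x$. By \eqref{eq:limitid}, the sum $\sum_kg_Y(kt)$ does not depend on $Y$, up to an error $O(t^{-2-2\beta})$. M\"obius inversion is justified by the bound $g_Y(t)\leq Ct^{-1-\beta}$, and it yields
\begin{equation}\label{eq:mobius}
g_Y(t)-g_{Y'}(t)=O(t^{-2-2\beta}),\qquad t\geq1,\quad Y,Y'\in\K'.
\end{equation}

Put $\varphi(y,z):=R_-(y)R_+(z)$ on $[0,1]^2$ and $\varphi=0$ elsewhere. Write $a=\overline Y_t$ and $b=\overline Y_t-Y_t$, use time reversal in $b_-$, and substitute $w=x-\max(a,b)$. We get $g_Y(t)=\e\int_0^\infty\varphi(a+w,b+w)\D w$. By \eqref{eq:wh2},
\begin{equation}\label{eq:gtilde}
\widetilde g_Y(q):=\int_0^\infty\ee^{-qt}g_Y(t)\D t=\iiint\varphi(a+w,b+w)\,R^q_+(\D a)R^q_-(\D b)\,\D w.
\end{equation}

\subsection*{Step 4: expansion at $q=0$}
Fix a small $\delta>0$. In this step all functions are holomorphic for $\operatorname{Re}q>0$, and $|q|\leq1$. Polynomials have bounded degrees and coefficients. The Laplace transform over $[1,\infty)$ of a function that is $O(t^{-1-\gamma})$ equals a Taylor polynomial plus $O(|q|^{\gamma-\delta})$. So \eqref{eq:mobius} implies
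\begin{equation}\label{eq:same}
\widetilde g_Y(q)-\widetilde g_{Y'}(q)=\text{polynomial}+O(|q|^{2\beta+\delta}).
\end{equation}

By \eqref{eq:fristedt}, $R^q_\pm=R_\pm*\exp_*(-\nu^q_\pm)$, where $\exp_*$ is the convolution exponential and $\nu_\pm^q$ has density $\int_0^\infty(1-\ee^{-qt})f_t(\pm y)\D t/t$ for $y>0$. We only need these measures on $[0,1]$, with the total variation norm. The part of $\nu^q_\pm$ coming from $t\leq1$ is entire in $q$. For $t>1$ use $f_t(y)=f_t(0)+yf_t'(0)+O(t^{-3\beta})$. This gives
\[\nu^q_\pm(\D y)=P_\pm(q;\D y)+\big(A_0(q)\pm A_1(q)y\big)\D y+O(|q|^{3\beta-\delta}).\]
Here $P_\pm$ are polynomials in $q$ that vanish at $0$. The function $A_j(q)=O(|q|^{(j+1)\beta-\delta})$ is $\int_1^\infty(1-\ee^{-qt})f_t^{(j)}(0)\D t/t$ minus its Taylor polynomial.

Insert this into \eqref{eq:gtilde}. In terms of Laplace transforms in $(y,z)$ with arguments $(\lambda,\mu)$, the integration over $w$ multiplies by $1/(\lambda+\mu)$. The terms $-A_0$, $A_0^2/2$ and $-A_1$ therefore multiply the transform of $R_+\otimes R_-$ by
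\[\frac{\lambda^{-1}+\mu^{-1}}{\lambda+\mu}=\frac1{\lambda\mu},\qquad\frac{(\lambda^{-1}+\mu^{-1})^2}{\lambda+\mu}=\frac1{\lambda^2\mu}+\frac1{\lambda\mu^2},\qquad\frac{\lambda^{-2}-\mu^{-2}}{\lambda+\mu}=\frac1{\lambda^2\mu}-\frac1{\lambda\mu^2},\]
respectively. Put $m:=\int_0^1R_+R_-\,\D x=1/(1+\alpha)$ and
\[r_\pm(x):=\frac1{xR_\pm(x)}\int_0^xR_\pm(y)\D y,\qquad I_\pm(Y):=\int_0^1x^{\alpha+1}r_\pm(x)\D x.\]
Integrating against $\varphi$, we obtain
\begin{equation}\label{eq:expansion}
\widetilde g_Y=G_0+G_1A_0+\tfrac m2(I_++I_-)A_0^2-m(I_+-I_-)A_1+O(|q|^{2\beta+\delta}),
\end{equation}
where $G_0,G_1$ are polynomials depending on $Y$, and $G_1(0)=-m^2$.

Fix an integer $n$ that exceeds all degrees above by more than $3\beta$. We shall differentiate $n$ times at real $q\downarrow0$. This removes the polynomials, and Cauchy's estimates allow us to differentiate the $O$-terms. By scaling,
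\begin{equation}\label{eq:Lambda}
A_j^{(n)}(q)=q^{(j+1)\beta-n}\Lambda_j(S_{1/q}Y)+O(1),\qquad\Lambda_j(Y):=(-1)^{n+1}\int_0^\infty t^{n-1}\ee^{-t}f_t^{(j)}(0)\D t.
\end{equation}
The functions $\Lambda_j$ are bounded on $\K'$.

\subsection*{Step 5: the first singular term}
By \eqref{eq:same} and \eqref{eq:expansion}, the functions $A_0$ for $Y$ and $Y'$ differ by a polynomial plus $O(|q|^{\beta+\delta})$. Hence $\Lambda_0(S_{1/q}Y)-\Lambda_0(S_{1/q}Y')=O(q^\delta)$ uniformly. Since $S_{1/q}$ maps $\K'$ onto itself, $\Lambda_0$ is constant. Scaling and uniqueness of Laplace transforms give
\[f_t(0)=c_0t^{-\beta},\qquad t>0,\]
with the same $c_0\geq0$ for all $Y\in\K'$. For the process \eqref{eq:stable}, Fourier inversion yields
\[c_0=\pi^{-1}\Gamma(1+\beta)\sin(\pi\rho)\big(\Gamma(1+\alpha\rho)\Gamma(1+\alpha(1-\rho))\big)^\beta.\]
The logarithm of this expression has second derivative in $\rho$ at most $-\pi^2+\alpha\pi^2/3<0$. So $c_0$ determines the set $\{\rho,1-\rho\}$. It remains to show that every $Y\in\K'$ is self-similar.

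If $Y$ is not monotone, then the support of $Y_t$ contains a neighbourhood of $0$ \cite[Thm.~24.10]{sato}, and so $f_{2t}(0)=\int f_t(y)f_t(-y)\D y>0$. Thus if $c_0=0$, every $Y$ is monotone. One of $R_\pm$ is then constant, and Proposition~\ref{prop:K} applies. From now on $c_0>0$.

\subsection*{Step 6: the second singular term}
After moving a polynomial into $P_\pm$, we may take $A_0=c_1s(q)$ in \eqref{eq:expansion}. Here $c_1\neq0$ does not depend on $Y$, and $s(q)=q^\beta$ if $\beta\notin\mathbb N$, while $s(q)=q^\beta\log q$ if $\beta\in\mathbb N$. Write $[H]=H(Y)-H(Y')$. Differentiate \eqref{eq:same} $n$ times and multiply by $q^{n-2\beta}/m$ to get
\begin{equation}\label{eq:second}
\sum_kd_kq^{k-\beta}+\tfrac12c_1^2\gamma(q)\,[I_++I_-]-\big[(I_+-I_-)\cdot\Lambda_1\circ S_{1/q}\big]=O(q^\delta).
\end{equation}
The finite sum comes from $G_1A_0$, and $\gamma(q):=q^{n-2\beta}(s^2)^{(n)}(q)$. All terms other than this sum are $O(|\log q|)$, so $d_k=0$ for $k<\beta$. We claim that, except in one case treated directly, for each $Y$ there is $(k_+,k_-)\neq(0,0)$ such that
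\begin{equation}\label{eq:linear}
(k_+I_++k_-I_-)(S_uY)\quad\text{does not depend on }u>0.
\end{equation}

If $\beta\in\mathbb N$, then $\gamma(q)$ is asymptotic to a non-zero multiple of $\log q$. So $[I_++I_-]=0$, which gives~\eqref{eq:linear}.

If $\beta\notin\mathbb N$, the sum in \eqref{eq:second} tends to $0$, and $\gamma=2\beta(2\beta-1)\cdots(2\beta-n+1)$ is a constant. Take $Y'=S_uY$ and average \eqref{eq:second} over $\log(1/q)\in[0,L]$. Let $L\to\infty$ along a sequence for which the average of $\Lambda_1(S_{1/q}Y)$ converges, say to $\overline\Lambda$. The average for $Y'$ has the same limit. Hence $\frac12c_1^2\gamma(I_++I_-)-\overline\Lambda(I_+-I_-)$ is constant along the orbit of $Y$. This proves \eqref{eq:linear} unless $\gamma=0$, that is, unless $2\beta\in\{3,5,\ldots\}$.

In that remaining situation we are in case (b), and $X'$ is given by \eqref{eq:stable} with $0<\rho<1$. Let $\rho\neq1/2$. For $X'$ we have $r_+=1/(1+\alpha\rho)\neq r_-$, and $f_1'(0)$ is a non-zero multiple of $\sin(2\pi\rho)$. So \eqref{eq:second} with $Y'=X'$ shows that $(I_+-I_-)(Y)\Lambda_1(S_{1/q}Y)$ has a non-zero limit. Hence $\overline\Lambda\neq0$, and \eqref{eq:linear} holds again.

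Let $\rho=1/2$. By Lemma~\ref{lem:tail}, the product $N_+N_-$ is the same for $Y$ and $X'$, and so is $R_+R_-$. For either sign, $\int\ee^{-x}N_\pm\D x\int\ee^{-x}R_\pm\D x=1$. The Cauchy--Schwarz inequality gives
\[1\geq\int_0^\infty\ee^{-x}\sqrt{N_+N_-}\,\D x\int_0^\infty\ee^{-x}\sqrt{R_+R_-}\,\D x.\]
There is equality for the symmetric process $X'$, and hence also for $Y$. So $R_+$ is proportional to $R_-$, and $Y$ is self-similar by Proposition~\ref{prop:K}.

\subsection*{Step 7: a differential equation}
With $y=u^\beta$ we have $I_\pm(S_uY)=y^{-\alpha-2}\int_0^yx^{\alpha+1}r_\pm(x)\D x$. So \eqref{eq:linear} says that the point $(r_+(x),r_-(x))$ stays on a fixed line. Let $z=z(v)$ be its affine coordinate on this line, where $v=\log x$.

The functions $R_\pm$ are non-decreasing with product $x^\alpha$. Hence $\log R_\pm$ are Lipschitz in $v$, and $z$ is bounded and Lipschitz. Differentiating $x^{\alpha+2}r_+r_-=\int_0^xR_+\int_0^xR_-$ gives
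\begin{equation}\label{eq:ode}
\frac{\D}{\D v}(r_+r_-)=r_++r_--(\alpha+2)r_+r_-.
\end{equation}
On the line, write $r_+r_-=Q(z)$ and denote the right side of \eqref{eq:ode} by $H(z)$. Both $Q$ and $H$ are polynomials. Moreover $H\not\equiv0$, since a hyperbola contains no line. If $\Phi$ is a primitive of $Q'H$, then
\[\frac{\D}{\D v}\Phi(z)=H(z)^2\qquad\text{almost everywhere}.\]
Thus $\int H(z)^2\D v<\infty$. By uniform continuity, $z(v)$ converges to roots $z_\pm$ of $H$ as $v\to\pm\infty$. If $z_+=z_-$, the integral vanishes and $z$ is constant.

Suppose that $z_+\neq z_-$. By Lemma~\ref{lem:cont}, any limit point of $S_uY$ as $u\to0$ or $u\to\infty$ has constant $r_\pm$. Its renewal functions are then powers, so it is self-similar. By Step~5 the points with coordinates $z_+$ and $z_-$ are exchanged by $r_+\leftrightarrow r_-$. Hence $r_++r_-$ is constant on the line. Now \eqref{eq:ode} is a linear equation for $r_+r_-$ whose only bounded solution on $\mathbb R$ is constant. By continuity $z$ is constant, which is a contradiction.

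So $r_\pm$ are constant, $R_\pm$ are powers, and $Y$ is self-similar by Proposition~\ref{prop:K}.
\end{proof}

\section{Further comments}\label{sec:comments}
We expect that \eqref{eq:V} implies \eqref{eq:doa} without any exception, but we have not proved this. A counterexample would have bounded variation, an index $\alpha\in\{2/3,2/5,2/7,\ldots\}$, and a limit law different from every $V(\X)$. By Theorem~\ref{thm:converse}, the sign of $\tau_\ep-\tau$ could not converge jointly with $\Delta_\ep/a_\ep$. Our argument stops because $A_0^2$ in \eqref{eq:expansion} is a polynomial for these indices, and so it leaves no trace in the large-time behaviour of~$g_Y$.

The converse theorems concern linear normalization. In Theorem~\ref{thm:slow} the limit law is the same however the ratio of the two tails of $\Pi$ oscillates, so it carries no information about the signs of the jumps.

\appendix
\section{Proof of Lemma~\ref{lem:reduction}}\label{app:reduction}
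We have $Z^\pm_0=0$ a.s.\ if $0$ is regular for the half-line $\mp(0,\infty)$, and $Z^\pm_0>0$ a.s.\ otherwise. Call the side \emph{regular} in the first case. At least one side is regular.

On a regular side the germ $\sigma$-field at $0$ is trivial under $\p_*$ \citep{millar77}. This can also be seen from Lemma~\ref{lem:times}(a), whose proof does not use the present lemma. Started from $y$, the process $Z^+$ consists of an initial piece whose duration tends to $0$ in probability as $y\downarrow0$, followed by a copy of $Z^+$ shifted by at most $y$. So its law converges to that of $Z^+$, and Blumenthal's argument applies.

Fix $\delta_0>0$, and let $\mu_\pm$ be the $\p_*$-laws of the restrictions $\omega_\pm$ of $Z^\pm$ to $[0,\delta_0]$. We claim that on $\{\delta_0<\tau<T-\delta_0\}$ the $\p_T$-law of $(\tau,\omega_+,\omega_-)$ has a density $\phi$ with respect to $\D s\otimes\mu_+\otimes\mu_-$.

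On this event $X_T<M$. Given the whole path of $X$, there is thus a positive probability that $\zeta>T$ and that the supremum over $[0,\zeta)$ occurs at the same time. So it is enough to verify absolute continuity under $\p_*$, on $\{\tau>\delta_0\}$. There $\tau$ is the lifetime of $Z^-$. Given $\omega_-$, the remaining lifetime is distributed as $\zeta$ conditioned on an event of positive probability, and so it has a density. This proves the claim.

Let $\mathcal G^\pm_\delta$ be generated by $Z^\pm$ on $[0,\delta]$ for a regular side, and let it be trivial otherwise. Approximate $\phi$ in $L^1$ by finite sums of products $\phi_0(s)\phi_+(\omega_+)\phi_-(\omega_-)$, with $\phi_0$ continuous and compactly supported. Replace $s$ by the fractional part $u$ of $s/\ep$, and restrict to $\mathcal G^+_\delta\otimes\mathcal G_\delta^-$. Such a product then becomes
\[\ep\sum_k\phi_0((k+u)\ep)\cdot\mu_+(\phi_+\mid\mathcal G^+_\delta)\,\mu_-(\phi_-\mid\mathcal G^-_\delta).\]
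By backward martingale convergence, this tends in $L^1$ to a constant as $\ep,\delta\downarrow0$. Finally let $\delta_0\downarrow0$. We conclude that the joint laws under $\p_T$ and $\p_*$ of the position of $\tau$ in its grid cell and of the regular sides on $[0,\delta]$ are close in total variation when $\ep$ and $\delta$ are small.

Under both measures $\Delta_\ep\to0$ in probability. By uniqueness of $\tau$, the process $M-X$ is bounded away from $0$ outside $(\tau-\delta,\tau+\delta)$, and also on an irregular side. So for fixed $\delta$, with probability tending to $1$, the pair $(\Delta_\ep,\tau_\ep-\tau)$ is the same function of the above data in both models. This proves the first statement. The second follows on a regular side, and on an irregular side both limits equal~$\infty$.\qed

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
The ladder height processes of $Y$ have no drift, since $\kappa(0,\lambda)\asymp\lambda^\alpha$ and $\alpha<1$. So $N_\pm$ exist: they are the tails of the ladder L\'evy measures plus the killing rates.

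We work under $\p_*$ along a sequence with $X^{(\ep)}\Rightarrow Y$, measuring time in units of $\ep$ and space in units of $a_\ep$. The symbols $\kappa_\pm$ refer to $Y$, while $Z^\pm$, $\ell_x^\pm$, $R_\pm$ and $W$ refer to the rescaled process.

By \eqref{eq:ell}, Lemma~\ref{lem:cont} and monotonicity in $x$, the variables $\ell_x^\mp$ converge in law for all but countably many $x$. Their limits have Laplace transforms $L_\pm(r,x)$ that are non-increasing in $x$ and satisfy
\[\int_0^\infty\ee^{-\lambda x}\kappa_\pm(r,0)L_\pm(r,x)\,\D x=\frac{\kappa_\pm(0,\lambda)}\lambda\cdot\frac{\kappa_\pm(r,0)}{\kappa_\pm(r,\lambda)}.\]
The last factor tends to $1$ as $r\to\infty$. Hence $rL_+(r,x)L_-(r,x)\to N_+(x)N_-(x)$ for almost all $x$. By Karamata's Tauberian theorem, the limit $\ell^*_x$ of $\ell_x$ satisfies $\p(\ell_x^*\leq t)/t\to N_+(x)N_-(x)$ as $t\downarrow0$. Therefore
\[t^{-1}\e(1-\ell^*_x/t)^+\to N_+(x)N_-(x)/2.\]

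Given the path, a grid of step $t$ misses $J_x:=[\tau-\ell^-_x,\tau+\ell^+_x]$ with probability $(1-\ell_x/t)^+$. In that case the error exceeds $x$. So $1-F(xt^{-\beta})\geq\e(1-\ell_x^*/t)^+$, which gives one inequality.

For the other, fix $x'<x$ and suppose that the error exceeds $x$ although the grid meets $J_{x'}$. Then $Z^+$ and $Z^-$ both exceed $x$ at their first grid points. This has probability $O(t)$ by Lemma~\ref{lem:times}(c). Afterwards one of them, say $Z^+$, enters $[0,x']$ and exceeds $x$ again within time $t$. We show that the conditional probability of this tends to $0$ as $\ep\downarrow0$ and then $t\downarrow0$.

Let $0<\eta<x'$. From a state $z>x$, the probability of ever entering $[0,\eta]$ is
\[1-\frac{R_+(z-\eta)}{R_+(z)}\leq1-\frac{W(z-\eta)}{W(z)}\leq1-(1-\eta/x)^\alpha+o(1).\]
This is uniform in $z$, by regular variation and uniform continuity of the original function $W$. From a state $z\in[\eta,x']$, the process stays alive and below $x$ for time $t$ with probability at least
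\[\ee^{-\ep t}\,\p\big(\sup\nolimits_{s\leq t}|X^{(\ep)}_s|\leq\eta'\big)\,\frac{W(z-\eta')}{W(z)},\qquad0<\eta'<\min(\eta,x-x').\]
Letting $\ep,t,\eta',\eta\downarrow0$ in this order proves the assertion about the conditional probability. Hence
\[\limsup_{t\downarrow0}t^{-1}\big(1-F(xt^{-\beta})\big)\leq N_+(x')N_-(x')/2\]
for almost all $x'<x$. Let $x'\uparrow x$ at a continuity point of $N_+N_-$ to complete the proof.\qed

\end{document}
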